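\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rp}{\mathbb{R}\mathsf{P}}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\sln}{\mathsf{SL}^{\pm}(n+1,\R)}
\newcommand{\gln}{\mathsf{GL}(n+1,\R)}

\begin{document}

\title{Connected Sums of Real Projective Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a nontrivial connected sum of closed $n$-manifolds, $n\ge3$, can be the quotient of a domain in real projective space if and only if $n$ is even. We also show that a non-elementary virtually free group which acts properly and cocompactly on such a domain is Anosov, and we determine the domain.
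\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{real projective structure} on an $n$-manifold $M$ is an atlas with values in the sphere $S^n$ of rays in $\R^{n+1}$, whose coordinate changes lie locally in $\sln$. This is equivalent to an $\rp^n$-structure. It determines a developing immersion $\dev\colon\tilde M\to S^n$, equivariant under a holonomy representation of $\pi_1M$.

The structure is \emph{Kleinian} if $M=\Omega/\Gamma$, where $\Omega\subset S^n$ is a connected open set on which a subgroup $\Gamma\subset\sln$ acts freely and properly. Quotients of domains in $\rp^n$ are Kleinian. So are structures with injective developing map, in particular convex structures and complete affine structures.

In conformal geometry, a connected sum of Kleinian manifolds is again Kleinian, because inversion turns a small ball inside out. Maskit~\cite{Maskit} characterized the resulting Schottky groups on the Riemann sphere as the purely loxodromic free Kleinian groups. Projective geometry has no inversion. Cooper and Goldman~\cite{CG} proved that $\rp^3\#\rp^3$ has no projective structure, and asked whether any connected sum has one.

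Their example was extended to higher dimensions by \c{C}oban~\cite{Coban} and Choi~\cite{Choi2}; see also Ruffoni~\cite{Ruffoni}. The holonomy in Cooper and Goldman's example is virtually cyclic, so Benoist's classification~\cite{Benoist} applies to it. That is not so for a general connected sum. For affine structures, Choi~\cite{Choi1} proved that a closed $3$-manifold covered by a domain in $\R^3$ is irreducible or a Hopf manifold. Wu~\cite{Wu} proved that a compact affine manifold of dimension at least three, bounded by a sphere that develops onto a strictly convex sphere, is a ball.

We answer the question for Kleinian structures in every dimension. Call $M_1\#M_2$ \emph{nontrivial} if neither summand is homeomorphic to a sphere. A \emph{$j$-hemisphere} is a closed half of a great $j$-sphere. Our main result is:

\begin{maintheorem}
Let $n\ge3$.
\begin{enumerate}
\item If $n$ is odd, no nontrivial connected sum of closed $n$-manifolds has a Kleinian projective structure.
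\item If $n$ is even, $\#_k(S^1\times S^{n-1})$ has a Kleinian projective structure for every $k\ge1$.
\item Let $n$ be even, and let $\mathcal C$ be the class of closed Kleinian $n$-manifolds containing a projectively embedded $\frac n2$-hemisphere. Any two members of $\mathcal C$ have a Kleinian connected sum. Conversely, both summands of a nontrivial Kleinian connected sum are homeomorphic to members of $\mathcal C$.
\end{enumerate}
\end{maintheorem}

In particular, a closed Kleinian projective $3$-manifold is aspherical or is finitely covered by $S^3$ or $S^2\times S^1$. Passing to a finite cover does not help: $\#_2(S^1\times S^2)$ has no Kleinian finite cover.

The second result is a projective counterpart of Maskit's theorem. Guichard--Wienhard~\cite{GW}, Kapovich--Leeb--Porti~\cite{KLP} and Stecker--Treib~\cite{ST} construct cocompact domains of discontinuity from Anosov representations. For free groups we prove the converse.

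\begin{theorem*}
Let $n=2m-1$ or $2m$, with $n\ge2$. Suppose $\Gamma\subset\sln$ is virtually free, is not virtually cyclic, and acts properly and cocompactly on a connected open set $\Omega\subset S^n$. Then $\Gamma$ is $P_m$-Anosov. Moreover $S^n\setminus\Omega$ is a disjoint union, indexed by $\partial\Gamma$, of great $(m-1)$-spheres if $n$ is odd and of $m$-hemispheres if $n$ is even.
\end{theorem*}

In dimension three, injectivity of the developing map is needed only on one sphere, provided that sphere has a suitable shape.

\begin{theorem*}
Let $M$ be a closed projective $3$-manifold, not necessarily Kleinian, and let $\Sigma\subset M$ be a smoothly embedded sphere. Suppose a lift of $\Sigma$ develops injectively, and some projective transformation maps one of the two closed balls bounded by its image into the interior of that ball. Then $\Sigma$ bounds a ball, or $M$ is an $S^2$-bundle over $S^1$.
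\end{theorem*}

The hypothesis holds for every sphere that develops onto the boundary of a convex body, or of a strictly star-shaped body, in an affine chart.

Here is the idea. Cooper and Goldman observe that the two sides of an embedded sphere in $\rp^3$ have different homotopy types, so the holonomy cannot exchange them. We refine this asymmetry to a number. A complete flag cuts $S^n$ into $2n+2$ cells, and a generic transformation which maps one side of a sphere into itself distributes its cells between the two sides. In a connected sum each side contains a translate of the other, so each must receive exactly $n+1$ cells. When $n$ is even, these cells form two hemispheres, which a sphere can separate. When $n$ is odd, they form two linked great spheres, and no sphere separates them.

The use of hemispheres as limit sets is not new. It occurs for $n=2$ in Choi--Goldman~\cite{ChG}, and in higher dimensions in the theory of oriented flags of Stecker--Treib~\cite{ST} and Burelle--Treib~\cite{BT}, notably for $n\equiv2\pmod 4$. The examples in part (2) belong to that circle of ideas. We give a direct construction which identifies the quotient. The main new content is that this is the only way to form a Kleinian connected sum.

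Each of our obstructions assumes some injectivity of the developing map. We do not decide whether $\#_2(S^1\times S^2)$ has a projective structure which is not Kleinian.

\section{The trapping principle}

A \emph{flat} is a great sphere or a hemisphere in $S^n$. Its \emph{weight} is
\[
\wt(\text{great $j$-sphere})=2j+2,\qquad \wt(\text{$j$-hemisphere})=2j+1.
\]
The empty set is a great sphere of weight $0$. The \emph{rim} of a hemisphere is its boundary great sphere. For a compact set $B\subset S^n$, let $w(B)$ be the largest weight of a flat contained in $B$. This number is projectively invariant.

\begin{lemma}\label{meet}
If $A$ and $A'$ are disjoint flats, then $\wt A+\wt A'\le 2n+2$. Hence $w(B)+w(B')\le2n+2$ for disjoint compact sets $B$ and $B'$.
\end{lemma}

\begin{proof}
Suppose the sum is at least $2n+3$. If one of the flats is a great sphere, their linear spans share a line. That flat contains both rays of the line, and the other flat contains at least one.

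If both flats are hemispheres, the sum is at least $2n+4$ and their spans share a plane. Two closed half-planes in a plane always have a common ray.
\end{proof}

For $g\in\gln$, write $\lambda_1(g)\ge\dots\ge\lambda_{n+1}(g)$ for the moduli of its eigenvalues. When $\lambda_j(g)>\lambda_{j+1}(g)$, let $V_j(g)$ be the invariant $j$-dimensional subspace belonging to the $j$ largest. Write $S(V)$ for the great sphere of rays in a subspace $V$.

We say that $g$ \emph{traps} a nonempty compact set $B\ne S^n$ if $g(B)\subset\Int B$. This is an open condition on $g$, and it passes to positive powers.

\begin{theorem}\label{trap}
Suppose $g$ traps $B$.
\begin{enumerate}
\item There are flats $A\subset B$ and $R\subset S^n\setminus B$ with
\[
\wt A=w(B),\qquad \wt R=2n+2-w(B).
\]
\item If $w(B)=2m$, then $\lambda_m(g)>\lambda_{m+1}(g)$ and $S(V_m(g))\subset B$.
\item If $w(B)=2m+1$ with $0<m<n$, then $\lambda_m(g)>\lambda_{m+1}(g)>\lambda_{m+2}(g)$, and $B$ contains one of the two hemispheres of $S(V_{m+1}(g))$ with rim $S(V_m(g))$.
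\end{enumerate}
\end{theorem}

\begin{proof}
First suppose that $g$ is diagonalizable with positive eigenvalues. Let $E_1,\dots,E_r$ be its eigenspaces, in decreasing order of eigenvalue. For $x\in S^n$, the limits $x^\pm=\lim_{k\to\pm\infty}g^kx$ are the rays of the first and last nonzero components of $x$ in $E_1\oplus\dots\oplus E_r$.

A fixed point of $g$ in $B$ lies in $\Int B$. Hence each connected component of $S(E_i)$ is either contained in $B$ or disjoint from it. Also
\begin{equation}\label{limits}
x^-\in B\ \Longrightarrow\ x\in B\ \Longrightarrow\ x^+\in B .
\end{equation}

Let $j$ be the largest index such that $S(E_j)$ meets $B$. If $S(E_j)\subset B$, put
\[
A=S(E_1\oplus\dots\oplus E_j),\qquad R=S(E_{j+1}\oplus\dots\oplus E_r).
\]
Otherwise $E_j$ is a line, spanned by a vector $p$ whose ray lies in $B$ while the opposite ray does not. In this case let $A$ and $R$ be the sets of rays in
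\[
E_1+\dots+E_{j-1}+\R_{\ge0}\,p
\qquad\text{and}\qquad
\R_{\le0}\,p+E_{j+1}+\dots+E_r .
\]

In both cases $x^-\in B$ for a dense set of $x\in A$, and $x^+\notin B$ for every $x\in R$. By \eqref{limits}, $A\subset B$ and $R\cap B=\emptyset$. The weights of $A$ and $R$ add up to $2n+2$. Every flat in $B$ misses $R$, so Lemma~\ref{meet} gives $\wt A=w(B)$. Statements (2) and (3) can now be read off from the description of $A$.

A general $g$ is conjugate to a direct sum of companion matrices of real polynomials. Move the roots of each polynomial slightly, keeping their moduli and their symmetry under complex conjugation. We can arrange that they become simple and have arguments in $\pi\mathbb Q$; a repeated real root is split into conjugate pairs and at most one real root.

Thus $g$ is a limit of matrices $g'$ which trap $B$, satisfy $\lambda_i(g')=\lambda_i(g)$ for all $i$, and have a power that is diagonalizable with positive eigenvalues. The first case gives (1) and the strict inequalities in (2) and (3). Given these inequalities, the subspaces $V_j(g')$ which occur converge to $V_j(g)$. The remaining assertions follow because $B$ is closed.
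\end{proof}

For a diagonal matrix, $A$ and $R$ are the attractor and repeller familiar from the study of projective manifolds with abelian holonomy~\cite{Benoist,CG}. The point of Theorem~\ref{trap} is that their weights depend only on $B$.

\begin{corollary}\label{odd}
Let $n\ge3$ be odd. If $B$ is a topological closed ball trapped by some $g$, then $w(B)\ne n+1$.
\end{corollary}

\begin{proof}
Write $n=2m-1$. If $w(B)=2m$, then $A$ and $R$ are disjoint great $(m-1)$-spheres, so their linking number is $\pm1$. But $A$ is null-homotopic in $B\subset S^n\setminus R$.
\end{proof}

\section{An example with free holonomy}\label{example}

In this section $n=2m\ge4$. We prove part (2) of the Main Theorem and the first assertion of part (3).

Let $H^+$ and $H^-$ be disjoint $m$-hemispheres in $S^n$. Their spans meet in a line. They do not share a plane, and this line lies in the span of neither rim, since otherwise the hemispheres would meet. So there are coordinates $(x',t,x'')\in\R^m\times\R\times\R^m$ in which
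\[
H^+=\{x''=0,\ t\ge0\},\qquad H^-=\{x'=0,\ t\le0\}.
\]
Put
\[
\Phi_s(x',t,x'')=(e^sx',\,t,\,e^{-s}x''),\qquad
h(x',x'')=\frac{|x''|^2-|x'|^2}{\sqrt{|x'|^2+|x''|^2}},
\]
with $h(0,0)=0$. The hypersurface $\Sigma=\{t=h\}$ is a smooth graph over the equator $\{t=0\}$. It bounds the standard smooth balls $B^+=\{t\ge h\}$ and $B^-=\{t\le h\}$.

Away from the poles, $h$ strictly decreases along the flow $\Phi$. As $s\to\infty$, the balls $\Phi_{\pm s}(B^\pm)$ decrease to $H^\pm$. Hence $\Sigma$ is a cross-section of the flow on $S^n\setminus(H^+\cup H^-)$, and for $s>0$
\[
X_s=\bigl(S^n\setminus(H^+\cup H^-)\bigr)/\langle\Phi_{2s}\rangle
\]
is a Kleinian manifold diffeomorphic to $S^1\times S^{n-1}$. A thin neighborhood of $H^+$ can be turned inside out by $\Phi$ to become the complement of a thin neighborhood of $H^-$. This replaces inversion in Klein's combination argument.

\begin{lemma}\label{combine}
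Let $M_i=\Omega_i/\Gamma_i$, for $i=1,2$, be closed Kleinian manifolds, each containing a projectively embedded $m$-hemisphere. Then they have a Kleinian connected sum, formed inside arbitrarily small neighborhoods of the two hemispheres.
\end{lemma}

\begin{proof}
After conjugating, we may assume that the hemispheres lift to $H^-\subset\Omega_1$ and $H^+\subset\Omega_2$. After conjugating further by elements of $\Phi$, the balls $B^-\subset\Omega_1$ and $B^+\subset\Omega_2$ project injectively into the given neighborhoods. Put
\[
N_1=\Omega_1\setminus\Gamma_1\Int B^-\subset B^+,\qquad
N_2=\Omega_2\setminus\Gamma_2\Int B^+\subset B^- .
\]
Gluing $N_1/\Gamma_1$ to $N_2/\Gamma_2$ along $\Sigma$ gives a projective structure on a connected sum $M$ of $M_1$ and $M_2$.

The cover of $M$ with group $\Gamma_1*\Gamma_2$ is a tree of copies of $N_1$ and $N_2$. For nontrivial $a\in\Gamma_1$ and $b\in\Gamma_2$, we have $aB^-\subset\Int B^+$ and $bB^+\subset\Int B^-$. By induction on distance in the tree, the two sides of each lift of $\Sigma$ develop into the two sides of the corresponding translate of $\Sigma$. So the developing map is injective on this cover, and $M$ is Kleinian.
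\end{proof}

It remains to find many disjoint hemispheres. Identify $\R^{2m+1}$ with the space of tuples $(f,g_1,\dots,g_{m-1})$ of polynomials in one variable $z$, where $\deg f\le2$ and $\deg g_i\le1$. For $u\in\R$, consider the $m$-hemisphere
\[
H_u=\{\,f(u)=0,\quad f'(u)\ge0,\quad g_1(u)=\dots=g_{m-1}(u)=0\,\}.
\]
Suppose a tuple satisfies these conditions at two different points $u$ and $v$. Then all the $g_i$ vanish and $f=c(z-u)(z-v)$. Therefore
\[
0\le f'(u)f'(v)=-c^2(u-v)^2,
\]
so $c=0$. Thus the hemispheres $H_u$ are pairwise disjoint.

Use two of them as $H^\pm$. For large $s$, any finite collection of the others lies between $\Phi_{-s}\Sigma$ and $\Phi_s\Sigma$, and so embeds disjointly in $X_s$. Apply Lemma~\ref{combine} to attach $k-1$ further copies of $X_s$ along $k-1$ of these hemispheres. The result is a Kleinian structure on $\#_k(S^1\times S^{n-1})$.

\section{Proof of Main Theorem}

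It remains to prove part (1) and the converse in part (3). Let $M=\Omega/\Gamma$ be a nontrivial connected sum $M_1\#M_2$, where $n\ge3$.

\medskip\noindent\emph{Outline proof.}
A lift of the connecting sphere cuts $S^n$ into two balls. The holonomy of each summand moves one of the balls off itself, so each ball has weight at most $n+1$. A product of two such elements traps a ball, and this forces equality. In odd dimensions equality is impossible. In even dimensions it provides the hemispheres.

\medskip
The connecting sphere is simply connected, so it lifts to a bicollared sphere $\Sigma\subset\Omega$. By the generalized Schoenflies theorem, $\Sigma$ bounds two closed topological balls $B_1,B_2\subset S^n$.

Let $N_i$ be the component adjacent to $\Sigma$ of the preimage in $\Omega$ of $M_i$ minus an open ball. Number the balls so that $N_i\subset B_i$. Let $\Gamma_i$ be the stabilizer of $N_i$ in $\Gamma$. It acts simply transitively on the boundary spheres of $N_i$.

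\begin{lemma}\label{pingpong}
The groups $\Gamma_1$ and $\Gamma_2$ are nontrivial. If $1\ne a\in\Gamma_1$ and $1\ne b\in\Gamma_2$, then
\[
aB_2\subset\Int B_1,\qquad bB_1\subset\Int B_2 .
\]
\end{lemma}

\begin{proof}
If $\Gamma_i$ were trivial, $N_i$ would be a compact submanifold of $B_i$ with boundary $\Sigma$. Then $N_i=B_i$, and $M_i$ would be homeomorphic to a sphere.

The sphere $a\Sigma$ is a boundary component of $N_1$ other than $\Sigma$, so it lies in $\Int B_1$. Also $\Sigma\subset N_1=aN_1\subset aB_1$, and $\Sigma$ misses $a\Sigma$. Hence the connected set $aB_2$ misses $\Sigma$. It contains $a\Sigma$, so it lies in $\Int B_1$. The argument for $b$ is the same.
\end{proof}

\begin{lemma}\label{half}
Each of $B_1$ and $B_2$ contains a flat of weight $n+1$, and $w(B_1)=w(B_2)=n+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{pingpong}, $B_1$ is disjoint from $bB_1$, and $B_2$ is disjoint from $aB_2$. So $w(B_i)\le n+1$ by Lemma~\ref{meet}. Furthermore $ab$ traps $B_1$. Theorem~\ref{trap} gives flats in $B_1$ and $B_2$ of total weight $2n+2$.
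\end{proof}

If $n$ is odd, Lemma~\ref{half} contradicts Corollary~\ref{odd}. This proves part (1).

If $n$ is even, each $B_i$ contains an $\frac n2$-hemisphere. By Lemma~\ref{pingpong} the balls $aB_2$, for $a\in\Gamma_1$, are pairwise disjoint, and each meets $N_1$ only in its boundary. Attach $B_2$ to $N_1/\Gamma_1$ along $\Sigma$. This gives a closed projective manifold homeomorphic to $M_1$. Its $\Gamma_1$-cover develops injectively onto $N_1\cup\Gamma_1B_2$, so it is Kleinian. It contains a copy of $B_2$, so it belongs to $\mathcal C$. The same holds for $M_2$, and the proof is complete. \qed

\section{Free holonomy groups are Anosov}

We now prove the second theorem of the introduction. Let $n=2m-1$ or $2m$, and let $\Gamma$ and $\Omega$ be as in that theorem. The group $\Gamma$ is finitely generated because its action is proper and cocompact. The conclusions are unchanged by passing to a subgroup of finite index, so we may assume that $\Gamma$ is free of rank at least $2$.

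Let $T$ be its Cayley tree. A \emph{letter} is a free generator or the inverse of one. Since $\Gamma$ acts freely on $\Omega$ and $T$ is contractible, there is a continuous equivariant map $\pi\colon\Omega\to T$. It is proper because both actions are proper and cocompact.

We use two facts about a finitely generated free subgroup $\Gamma\subset\gln$.
\begin{itemize}
\item[(A)] \cite{KP} Suppose there is $\delta>0$ such that $\lambda_m(\gamma)/\lambda_{m+1}(\gamma)\ge e^{\delta L}$ for every cyclically reduced word $\gamma$ of length $L$. Then $\Gamma$ is $P_m$-Anosov.
\item[(B)] \cite{GGKW,BPS} If $\Gamma$ is $P_m$-Anosov, there are continuous equivariant maps $\xi\mapsto P_\xi\subset Q_\xi$ from $\partial T$ to subspaces of dimensions $m$ and $n+1-m$. At the attracting end of $\gamma$ their values are $V_m(\gamma)$ and $V_{n+1-m}(\gamma)$. If $g_i\to\xi$, then the ratios of consecutive singular values of $g_i$ at the indices $m$ and $n+1-m$ tend to infinity. Also the spans of the first $m$ and first $n+1-m$ left singular vectors of $g_i$ converge to $P_\xi$ and $Q_\xi$.
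\end{itemize}

\begin{lemma}
The map $\pi$ extends to a continuous equivariant map $\pi\colon S^n\to T\cup\partial T$ with $\pi^{-1}(\partial T)=S^n\setminus\Omega$.
\end{lemma}

\begin{proof}
Let $C\subset\Omega$ be nonempty and compact. Apply the Mayer--Vietoris sequence to the cover of $S^n$ by $\Omega$ and $S^n\setminus C$. Since $\Omega$ is connected and $H^1(S^n)=0$, each component of $S^n\setminus C$ meets $\Omega$ in a nonempty connected set.

Take for $C$ the preimages of larger and larger finite subtrees. Each component of $S^n\setminus C$ then determines one complementary branch of the subtree. For a point outside $\Omega$ these branches are nested, and they determine an end. This defines the extension and shows that it is continuous and equivariant.
\end{proof}

For a letter $a$, cut $T\cup\partial T$ at the midpoint of the edge from $1$ to $a$. Let $B_a\subset S^n$ be the preimage of the closed half containing $a$. The compact sets $B_a$ are pairwise disjoint, and
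\begin{equation}\label{nest}
aB_b\subset\Int B_a\quad(b\ne a^{-1}),\qquad\qquad S^n\setminus B_a\subset aB_{a^{-1}} .
\end{equation}

\begin{lemma}\label{weight}
$w(B_a)=n+1$ for every letter $a$.
\end{lemma}

\begin{proof}
Choose a letter $b\ne a^{\pm1}$. Then $B_a$ is disjoint from $bB_a\subset B_b$, so $w(B_a)\le n+1$. Since $a$ traps $B_a$, Theorem~\ref{trap} and \eqref{nest} give $w(B_a)+w(B_{a^{-1}})\ge2n+2$.
\end{proof}

The next step perturbs a long product one factor at a time, as in Ma\~n\'e's approach to dominated splittings; compare~\cite{BG}.

\begin{lemma}
The group $\Gamma$ is $P_m$-Anosov.
\end{lemma}

\begin{proof}
The first condition in \eqref{nest} consists of finitely many open conditions. So there is $\delta>0$ such that $aDB_b\subset\Int B_a$ whenever $b\ne a^{-1}$ and $D$ is symmetric with eigenvalues in $[e^{-\delta},1]$.

Let $\gamma=a_1\cdots a_L$ be cyclically reduced. It traps $B_{a_1}$, so $V=V_m(\gamma)$ is defined, by Theorem~\ref{trap} and Lemma~\ref{weight}. Put $W_i=a_{i+1}\cdots a_LV$, so that $W_0=W_L=V$. For $0\le s\le\delta$, let $D_i(s)$ act as $e^{-s}$ on $W_i$ and as the identity on $W_i^\perp$. Then
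\[
\gamma_s=a_1D_1(s)\,a_2D_2(s)\cdots a_LD_L(s)
\]
also traps $B_{a_1}$. Hence $\lambda_m(\gamma_s)>\lambda_{m+1}(\gamma_s)$ for all $s\in[0,\delta]$.

Now $\gamma_s$ preserves $V$. It acts on $V$ as $e^{-sL}\gamma$, and on $\R^{n+1}/V$ as $\gamma$. If we had $\lambda_m(\gamma)/\lambda_{m+1}(\gamma)=e^{sL}$ for some $s\le\delta$, then $\lambda_m(\gamma_s)=\lambda_{m+1}(\gamma_s)$, which is impossible. So this ratio exceeds $e^{\delta L}$, and (A) applies.
\end{proof}

Call a flat a \emph{$\xi$-flat} if $n$ is odd and it is $S(P_\xi)$, or if $n$ is even and it is one of the two hemispheres of $S(Q_\xi)$ with rim $S(P_\xi)$. The following lemma completes the proof of the theorem.

\begin{lemma}
For each $\xi\in\partial T$, the set $K_\xi=\pi^{-1}(\xi)$ is a $\xi$-flat.
\end{lemma}

\begin{proof}
Suppose $\xi$ is the attracting end of a cyclically reduced word beginning with $a$. Then $B_a$ contains a $\xi$-flat, by Theorem~\ref{trap}. Such ends are dense among the ends beginning with $a$. By continuity, the same conclusion holds for every $\xi$ beginning with $a$.

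Write a general end as $\xi=a_1a_2\cdots$, and put $g_i=a_1\cdots a_i$. Then $K_\xi$ is the intersection of the nested sets $g_iB_{a_{i+1}}$. By equivariance each of these contains a $\xi$-flat. There are at most two $\xi$-flats, so $K_\xi$ contains one.

For the reverse inclusion, pass to a subsequence along which $a_{i+1}=a$ is constant and $g_i^{-1}$ converges to an end $\eta$. This end does not begin with $a$. So $B_a$ is disjoint from $K_\eta$, and therefore from some $\eta$-flat.

Take singular value decompositions $g_i=k_i\Delta_il_i$, and assume $k_i\to k$ and $l_i\to l$. Use coordinates $(x',t,x'')\in\R^m\times\R\times\R^m$, omitting $t$ if $n$ is odd. By (B), applied to $g_i$ and to $g_i^{-1}$,
\begin{align*}
k^{-1}P_\xi&=\{t=0,\ x''=0\}, & k^{-1}Q_\xi&=\{x''=0\},\\
lP_\eta&=\{x'=0,\ t=0\}, & lQ_\eta&=\{x'=0\}.
\end{align*}
After changing the sign of $t$ if necessary, $lB_a$ misses $\{x'=0,\ t\le0\}$. So there is $c>0$ such that, for large $i$, every unit vector in $l_iB_a$ has $|x'|\ge c$ or $t\ge c$.

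The ratios between the diagonal blocks of $\Delta_i$ tend to infinity. Hence the sets $\Delta_il_iB_a$ accumulate only in $\{x''=0,\ t\ge0\}$. It follows that $K_\xi$ is contained in a $\xi$-flat.
\end{proof}

\section{Trapping spheres in dimension three}

We finally prove the third theorem of the introduction. In this section $\dev$ need not be injective. A subset of $\tilde M$ is called \emph{convex}, or a \emph{hemisphere}, if $\dev$ maps it homeomorphically onto a set of that kind.

We use the following consequence of uniqueness of lifts. If two convex subsets of $\tilde M$ meet, and their images have connected intersection, then the two subsets agree over that intersection. The recurrence argument below goes back to Fried~\cite{Fried} and Carri\`ere~\cite{Carriere}; related arguments appear in \cite{Choi1,Wu}.

\begin{lemma}\label{rim}
Let $n\ge3$. If two $(n-1)$-hemispheres $H$ and $H'$ in $\tilde M$ have a common interior point, then the rim of $H'$ meets $H$.
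\end{lemma}

\begin{proof}
Since $n\ge3$, the great spheres containing their images share a great circle through the image of the common point. Each hemisphere meets this circle in a closed half-circle. These half-circles overlap, so an endpoint of the second lies in the first. The arc from the common point to that endpoint lifts into both $H$ and $H'$, and the two lifts agree.
\end{proof}

\begin{lemma}\label{rigid}
Let $M$ be a closed projective $n$-manifold with $n\ge3$. If $\tilde M$ contains an $(n-1)$-hemisphere, then $\dev\colon\tilde M\to S^n$ is a diffeomorphism.
\end{lemma}

\begin{proof}
Let $H_0$ be the hemisphere and $S$ its rim. Rotate $\dev(H_0)$ about its rim through the angle $\theta$. The rotated hemispheres lift continuously to hemispheres $H_\theta\subset\tilde M$ with rim $S$, for $\theta$ in a maximal interval $[0,\Theta)$. If $\Theta>2\pi$, then $H_{2\pi}=H_0$ because they have the same rim. We obtain a global section of $\dev$, and the lemma follows.

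Suppose instead that $\Theta\le2\pi$. Choose $\theta_0\in[0,\Theta)$ with $\Theta-\theta_0<\pi$, and let $L$ be the convex set $\bigcup_{\theta_0\le\theta<\Theta}H_\theta$. If $L$ were relatively compact, its lift would extend over the closed lune and then beyond it. So there are points $x_i\in L$ leaving every compact set. Since $M$ is closed, we may assume that $g_i^{-1}x_i\to x$ for deck transformations $g_i\to\infty$.

Let $U$ be a small open convex ball about $x$. For large $i$, the set $g_iU$ contains $x_i$ and misses the compact set $H_{\theta_0}$. Since $g_iU$ and $L$ agree over the intersection of their images, $\dev(g_iU)$ misses $\dev(H_{\theta_0})$.

Let $D$ be the open $n$-hemisphere which contains $\dev(\Int L)$ and whose boundary contains the hemisphere at angle $\Theta$. The set $\dev(\Int L)$ is a component of $D\setminus\dev(H_{\theta_0})$. The convex set $\dev(g_iU)\cap D$ meets this component, and so lies in it.

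Therefore $g_i^{-1}(\Int L)$ contains the part of $U$ on one side of a hyperplane, and this part contains $g_i^{-1}x_i$. Pass to a subsequence along which these half-spaces converge. Then some fixed point $y\in U$ lies in every $g_i^{-1}(\Int L)$. So $y$ is an interior point of hemispheres $g_i^{-1}H_{\theta_i}$, whose rims are $g_i^{-1}S$.

By Lemma~\ref{rim}, all of these rims meet the first of the hemispheres, which is compact. This contradicts proper discontinuity of the deck group.
\end{proof}

\begin{proof}[Proof of the third theorem]
Let $B$ and $B'$ be the closed balls bounded by the developed image of $\Sigma$, where $B$ is trapped. By Theorem~\ref{trap} they contain flats of total weight $8$. By Corollary~\ref{odd} the weights are not both $4$. So one of the balls contains a flat of weight at least $5$, and hence a $2$-hemisphere.

Cut $M$ along $\Sigma$. The two new boundary spheres have collars identified by $\dev$ with collars in $B$ and $B'$. Cap each with the complementary ball. This gives a closed projective manifold containing disjoint copies of $B$ and $B'$.

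Let $N$ be the component containing the ball with the $2$-hemisphere. By Lemma~\ref{rigid}, $\tilde N=S^3$. The lifts of that ball are disjoint and each contains a $2$-hemisphere. By Lemma~\ref{meet} there is only one lift, so $N=S^3$.

If $\Sigma$ separates $M$, then one of its sides is $S^3$ minus a ball, and so is a ball. If $\Sigma$ does not separate, then $M$ cut along $\Sigma$ is $S^3$ minus two balls. This is $S^2\times[0,1]$, so $M$ is an $S^2$-bundle over $S^1$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Benoist} Y.~Benoist, \emph{Nilvari\'et\'es projectives}, Comment. Math. Helv. 69 (1994); and \emph{Tores affines}, Contemp. Math. 262 (2000).

\bibitem{BG} J.~Bochi and N.~Gourmelon, \emph{Some characterizations of domination}, Math. Z. 263 (2009).

\bibitem{BPS} J.~Bochi, R.~Potrie and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).

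\bibitem{BT} J.-P.~Burelle and N.~Treib, \emph{Schottky presentations of positive representations}, Math. Ann. 382 (2022).

\bibitem{Carriere} Y.~Carri\`ere, \emph{Autour de la conjecture de L.~Markus sur les vari\'et\'es affines}, Invent. Math. 95 (1989).

\bibitem{Choi1} S.~Choi, \emph{Convex and concave decompositions of affine $3$-manifolds}, arXiv:1411.1273.

\bibitem{Choi2} S.~Choi, \emph{$\mathbf{RP}^n\#\mathbf{RP}^n$ and some others admit no real projective structure}, arXiv:2209.02924.

\bibitem{ChG} S.~Choi and W.~Goldman, \emph{Topological tameness of Margulis spacetimes}, Amer. J. Math. 139 (2017).

\bibitem{Coban} H.~\c{C}oban, \emph{Smooth manifolds with infinite fundamental group admitting no real projective structure}, arXiv:1811.09137.

\bibitem{CG} D.~Cooper and W.~Goldman, \emph{A $3$-manifold with no real projective structure}, arXiv:1207.2007.

\bibitem{Fried} D.~Fried, \emph{Closed similarity manifolds}, Comment. Math. Helv. 55 (1980).

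\bibitem{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017).

\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem{KLP} M.~Kapovich, B.~Leeb and J.~Porti, \emph{Dynamics on flag manifolds: domains of proper discontinuity and cocompactness}, Geom. Topol. 22 (2018).

\bibitem{KP} F.~Kassel and R.~Potrie, \emph{Eigenvalue gaps for hyperbolic groups and semigroups}, J. Mod. Dyn. 18 (2022).

\bibitem{Maskit} B.~Maskit, \emph{A characterization of Schottky groups}, J. Analyse Math. 19 (1967).

\bibitem{Ruffoni} L.~Ruffoni, \emph{Manifolds without real projective or flat conformal structures}, arXiv:2206.07206.

\bibitem{ST} F.~Stecker and N.~Treib, \emph{Domains of discontinuity in oriented flag manifolds}, J. London Math. Soc. 106 (2022).

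\bibitem{Wu} W.~Wu, \emph{On embedded spheres of affine manifolds}, Ph.D. thesis, University of Maryland (2012).

\end{thebibliography}

\end{document}
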